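# Quantum droplets in quasi-two-dimensional dipolar Bose gases from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the equation of state and the self-bound droplets of a dipolar Bose gas in a planar harmonic trap from the $N$-body Schrödinger operator. All transverse modes are kept, neither condensation nor a local density approximation is assumed, and the results are asymptotically exact at weak coupling. The Lee-Huang-Yang energy is independent of the short-distance cutoff once it is expressed through the scattering length. For dipoles rotating in the plane we prove that droplets form, and we determine their energy, profile and equilibrium density throughout the dimensional crossover. For perpendicular dipoles the same Hamiltonian has no liquid phase: either no number of atoms binds, or the gas collapses.

## I. Introduction

Dilute droplets of Dy and Er atoms [1] exist because the Lee-Huang-Yang (LHY) energy compensates a weak mean-field attraction [2,3]. Tight confinement changes the fluctuation spectrum, so this balance has to be established anew in a planar trap.

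Boudjemâa [4] proposed quasi-2D droplets of perpendicular dipoles. He used the interaction $g(1-C|\mathbf k|)$, cut off the LHY integral at $k\sim1/r_*$, and inserted the result into a Gross-Pitaevskii equation. Corrections obtained in this way depend on the cutoff [5], and Ref. [4] left open the calculation with the full transverse structure.

Zin *et al.* [6] included the transverse modes for in-plane dipoles in a periodic box. They predicted droplets using the Bogoliubov energy at the instability threshold and a local density approximation. For a harmonic trap, Pricoupenko and Petrov [7] computed the induced two- and three-body couplings, which give the lowest orders in the density. Related work treats the crossover for contact forces [8], mean-field solitons with inverted dipolar interaction [9], and a strictly 2D antidipolar liquid by Monte Carlo methods [10]. On the rigorous side, the LHY formula is known for repulsive 3D gases [11,12], while existence theorems for dipolar droplets start from the extended Gross-Pitaevskii functional [13]. We know of no published derivation of a quasi-2D dipolar droplet from the many-body problem.

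Here we give one. We prove the cutoff-free LHY formula for the trapped gas, to all orders in the ratio of interaction energy to trap frequency. We then obtain the exact energy functional of finite droplets. It contains the $|\mathbf k|$ term of Ref. [4], but with $C<0$, and we show that perpendicular dipoles form no liquid in the same regime. All results are at zero temperature. The weak-coupling limit is taken at fixed range of the short-distance regularization, and that range is sent to zero afterwards.

Section II defines the model and gives the LHY energy. Section III treats the droplets, Sec. IV treats perpendicular dipoles, and Sec. V concludes. The longer proofs are in the appendices.

## II. Model

### A. Dipolar interactions in a planar trap

We set $\hbar=m=\omega_z=1$, so the oscillator length $l_0$ is the unit of length. Write $x=(\mathbf r,z)$ and $q=(\mathbf k,p)$. With $r_*=md^2/\hbar^2=3a_{dd}$, the Hamiltonian of $N$ bosons is

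$$H_N=\sum_i h_i+\lambda\sum_{i<j}v(x_i-x_j),\qquad \lambda=\frac{4\pi r_*}{l_0},\tag{1}$$

where $h=-\frac12\Delta_{\mathbf r}+h_z$ and $h_z=\frac12(-\partial_z^2+z^2-1)$. Let $\varphi_0$ be the ground state of $h_z$, and let $E(N)=\inf\operatorname{spec}H_N$. The interaction is

$$\hat v(q)=\Big(\kappa+\frac{m_1k_1^2+m_2k_2^2+m_3p^2}{q^2}\Big)\hat w(q)^2 .\tag{2}$$

The numbers $m_\alpha\ge0$ sum to one and are the time-averaged squared components of the polarization. The main cases are:

- perpendicular dipoles, $m_3=1$;
- static in-plane dipoles, $m_1=1$;
- dipoles rotating rapidly in the plane [14], $m_1=m_2=\frac12$.

The regularization is $w(x)=\sigma^{-3}w_1(x/\sigma)$ with $\sigma\le1$, where $w_1$ is a smooth radial probability density supported in the unit ball. By Newton's theorem, $\lambda v$ is exactly the dipole-dipole potential for $|x|>2\sigma$. In particular $|v(x)|\le C(1+|x|)^{-3}$.

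We define the scattering length $a$ by its second Born approximation,

$$\frac{a-a_{dd}}{r_*}=\kappa-\lambda b_\sigma,\qquad b_\sigma=\int\frac{d^3q}{(2\pi)^3}\frac{\hat v(q)^2}{q^2}\propto\frac1\sigma .\tag{3}$$

### B. LHY corrections

Consider a uniform layer of areal density $n=\rho/\lambda$, with $\kappa+m_3\ge0$. The parameter $\rho=4\pi nr_*l_0$ is small in the 2D regime and large in the 3D regime. The mean-field energy per area is $e_H/\lambda$, where

$$e_H=\min_{\int f^2=\rho}\Big[\langle f,h_zf\rangle+\tfrac12\int f^2\,(\bar v*f^2)\,dz\Big],\qquad \bar v(z)=\int v\,d^2r .$$

This functional is convex in $f^2$ and has a unique positive minimizer. The minimizer satisfies $Kf=0$, with $K=h_z+\bar v*f^2-\mu\ge0$. On $L^2(dz)$ define

$$K_k=K+\tfrac12k^2,\quad X_k=f\,\hat v(\mathbf k,-i\partial_z)f,\quad G=\frac{2K_k}{K_k^2+\omega^2},\quad A=G^{1/2}X_kG^{1/2}.$$

The zero-point energy of all Bogoliubov-de Gennes branches is

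$$e_B(\rho)=\frac12\int_{k,\omega}\operatorname{Tr}\,[\ln(1+A)-A],\qquad \int_{k,\omega}=\int\frac{d^2k\,d\omega}{(2\pi)^3}.\tag{4}$$

Since $\int G\,d\omega/2\pi=1$, the subtracted term equals $\rho v(0)/2$.

**Theorem 1.** *(a) Fix $\rho>0$, $\sigma>0$ and $\kappa\ge0$ with $\kappa+m_3>0$. Let $E_L$ be the ground-state energy of $N=\lfloor\rho L^2/\lambda\rfloor$ atoms, with the plane replaced by a torus of side $L$ and $v$ periodized. Then*

$$\lim_{\lambda\to0}\ \limsup_{L\to\infty}\Big|\frac{E_L}{L^2}-\frac{e_H}{\lambda}-e_B\Big|=0 .$$

*(b) Let $\kappa+m_3\ge0$. Suppose that $1+A$ has a positive lower bound, uniformly in $\mathbf k$, $\omega$ and small $\sigma$. Then the limit*

$$e_{\rm LHY}(\rho)=\lim_{\sigma\to0}\Big[e_B(\rho)+\frac{b_\sigma}{2}\int f^4dz\Big]\tag{5}$$

*exists and does not depend on $w_1$.*

The added term in (5) is the one produced by eliminating $\kappa$ from $e_H/\lambda$ in favor of $a$. Indeed, $\partial_\kappa e_H=\frac12\int(w*f^2)^2dz=\frac12\int f^4dz+O(\sigma^2)$. The LHY energy therefore depends only on $n$, $a$, $r_*$, $l_0$ and the polarization.

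The hypothesis of (b) is automatic for $\kappa\ge0$. It also covers a stable roton spectrum, for which $\kappa<0$. In that case (b) shows that the Bogoliubov energy is cutoff independent, but the layer is not the true ground state (Sec. IV).

## III. Quantum droplets

Let the dipoles lie in the plane, $m_3=0$. At $\kappa=0$ the mean-field energy of a uniform layer vanishes at every density. In this section $b_\sigma$ and $e_B$ are evaluated at $\kappa=0$, where $f=\sqrt\rho\,\varphi_0$, $K=h_z$ and $A=\rho A_1$. We choose

$$\kappa=\lambda b,\qquad b=b_\sigma+\beta,\qquad\text{that is,}\qquad a=a_{dd}+4\pi\beta\,r_*^2/l_0 .$$

For fixed $\beta$ and small $\sigma$ we have $b>0$. Hence $\hat v\ge0$ even when $a<a_{dd}$, and no imaginary frequency has to be discarded.

With $c_\sigma=\int(w*\varphi_0^2)^2dz$, the relevant energy density is

$$e_\sigma(\rho)=\tfrac12bc_\sigma\rho^2+e_B(\rho).\tag{6}$$

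As $\sigma\to0$ it converges (Appendix A) to

$$e(\rho)=\frac{\beta-\beta_c}{2\sqrt{2\pi}}\rho^2+\mathcal R(\rho),\qquad \mathcal R=\frac12\int_{k,\omega}\operatorname{Tr}\Big[\ln(1+\rho A_1)-\rho A_1+\tfrac12\rho^2A_1^2\Big].\tag{7}$$

Here $\mathcal R$ is evaluated with $\hat w=1$, and

$$\beta_c=\lim_{\sigma\to0}\Big[\sqrt{\pi/2}\int_{k,\omega}\operatorname{Tr}A_1^2-b_\sigma\Big].$$

The shape of $e$ follows from $A_1\ge0$. Since $\ln(1+t)/t=\int_0^1ds/(1+st)$ is strictly convex, so is $e(\rho)/\rho$. Also $\mathcal R/\rho^2$ increases from $0$ to $\frac14\int_{k,\omega}\operatorname{Tr}A_1^2=\infty$. Thus $e/\rho$ has a negative minimum $\mu_0$ exactly when $\beta<\beta_c$. It is attained at the unique root $\rho_0$ of

$$\frac{d}{d\rho}\frac{\mathcal R(\rho)}{\rho}=\frac{\beta_c-\beta}{2\sqrt{2\pi}} .\tag{8}$$

Moreover, $\mathcal R'/\rho=\frac12\int_{k,\omega}\operatorname{Tr}[\rho A_1^3(1+\rho A_1)^{-1}]$ is increasing. So $e$ decreases up to some density $\rho_m$ and increases afterwards. For small $\sigma$, the function $e_\sigma$ has the same shape.

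Finite droplets are described by

$$\mathcal E[\rho]=\frac18D(\rho)+\int e(\rho)\,d^2y,\qquad D(\rho)=\int\frac{d^2k}{(2\pi)^2}|\mathbf k|\,|\hat\rho(\mathbf k)|^2 .\tag{9}$$

Let $I(\mathcal N)$ be the infimum of $\mathcal E$ over $\rho\ge0$ with $\int\rho\le\mathcal N$. A subscript $\sigma$ indicates that $e$ is replaced by $e_\sigma$.

**Theorem 2.** *Fix $\beta<\beta_c$ and a sufficiently small $\sigma$, and let $\lambda\to0$.*

*(a) If $m_1=m_2=\frac12$ and $\lambda^3N\to\mathcal N\in(0,\infty)$, then*

$$\lambda^2E(N)\to I_\sigma(\mathcal N)<0 .$$

*(b) In this case $\mathcal E_\sigma$ has minimizers. Each has mass $\mathcal N$ and is radially nonincreasing about some center. In any sequence of states with $\lambda^2\langle H_N\rangle\to I_\sigma(\mathcal N)$, the bounded-Lipschitz distance from $\lambda^3\sum_i\delta_{\lambda\mathbf r_i}$ to the set of minimizers tends to zero in probability.*

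*(c) For any $m_1+m_2=1$, if $\lambda^3N\to\infty$, then $E(N)/(\lambda N)\to\mu_{0,\sigma}<0$.*

*(d) As $\sigma\to0$, the quantities $I_\sigma$, $\mu_{0,\sigma}$ and $\rho_{0,\sigma}$ converge to $I$, $\mu_0$ and $\rho_0$.*

The atoms thus gather into one droplet, with $N\sim(l_0/r_*)^3$ and radius of order $l_0^2/r_*$. Wherever $\rho>0$, its profile solves

$$\tfrac14\sqrt{-\Delta}\,\rho+e'(\rho)=\text{const}.\tag{10}$$

This replaces the generalized Gross-Pitaevskii equation. The quantum pressure is absent because it is smaller by a factor $\lambda$. The lower bound in Appendix B does not use $\beta<\beta_c$, so the limiting binding energy vanishes for $\beta\ge\beta_c$ and the threshold is sharp.

Large droplets have a flat top. Appendix D shows that $I(\mathcal N)/\mathcal N\to\mu_0$, so a minimizer obeys $\int[e(\rho)-\mu_0\rho]=o(\mathcal N)$. All but a vanishing fraction of the atoms then sit near the equilibrium density

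$$n_0=\frac{\rho_0}{4\pi r_*l_0}.\tag{11}$$

This saturation is caused by fluctuations. Without $\mathcal R$ the functional would be quadratic, and $I$ would be proportional to $-\mathcal N^2$.

The $\rho^2$ and $\rho^3$ terms of $e_{\rm LHY}$ are the couplings of Ref. [7]. For $\hat v=-k^2/q^2$, that work finds numerically $g_2^{(2)}=0.55\,r_*^2/l_0^2$ and $g_3=-141.1\,r_*^3/l_0$. Rotating dipoles have $-\frac12$ times this potential, which multiplies the couplings by $\frac14$ and $-\frac18$. The threshold, and the density close to it, are therefore

$$a_c\simeq a_{dd}-0.027\,r_*^2/l_0,\qquad n_0r_*^2\simeq0.43\,(a_c-a)/r_* .$$

These numerical values are not used in any proof.

## IV. Effects of the dipole orientation

We now return to the orientation studied in Ref. [4].

**Theorem 3.** *Let $m_3=1$ and fix $\sigma$. If $\kappa\ge0$, there is $\lambda_0>0$, uniform for bounded $\kappa$, such that $E(N)=0$ for all $N$ and all $\lambda<\lambda_0$. If $\kappa<0$, then $E(N)/N\to-\infty$ for every $\lambda>0$.*

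*Proof.* Let $\kappa<0$. For a wide probability density $n_1$ that is strongly elongated along $z$, the weight $|\hat n_1|^2$ is concentrated where $\hat v\simeq\kappa$. Hence $\iint v\,n_1n_1<0$, and the corresponding product state has energy at most $CN-cN^2$.

Let $\kappa\ge0$. Then $v=\kappa\,w*w-\partial_z^2\phi$, where $\phi=w*w*(4\pi|x|)^{-1}$ is radially decreasing. For two atoms in $\varphi_0$, the relative coordinate $z$ has the standard normal density $P(z)$. Integration by parts gives

$$\int v(\mathbf r,z)P(z)\,dz\ \ge\ \int(-z\partial_z\phi)\,P(z)\,dz\ \ge\ c\,(1+r)^{-3}.$$

Fix all the $\mathbf r_i$. Put $W_{ij}=(1+|\mathbf r_i-\mathbf r_j|)^{-3}$, and let $Q_i$ project atom $i$ onto the excited transverse states. Since $|v_{ij}|\le CW_{ij}$, the Cauchy-Schwarz inequality yields

$$v_{ij}\ge W_{ij}\,[c_1-C_1(Q_i+Q_j)],\qquad c_1>0 .\tag{12}$$

This bound alone is insufficient in crowded regions, where we also use $\hat v\ge0$. Set

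$$d_i=\sum_{j\ne i}W_{ij},\qquad \Lambda=\frac{v(0)}{c_1},\qquad \eta_i=\min\Big(1,\frac\Lambda{d_i}\Big),\qquad \theta_i=1-\eta_i .$$

Apply positive definiteness to $\theta_i\theta_jv_{ij}$, and apply (12) to $(1-\theta_i\theta_j)v_{ij}$. This gives

$$\sum_{i\ne j}v_{ij}\ge\sum_i\big[-v(0)\theta_i^2+c_1d_i'-2C_1d_i'Q_i\big],\qquad d_i'=\sum_{j\ne i}(1-\theta_i\theta_j)W_{ij}.$$

If $\theta_i>0$, then $d_i'\ge\eta_id_i=\Lambda$. The first two terms therefore always have a nonnegative sum.

Next, $d_i'\le\Lambda+\sum_j\eta_jW_{ij}$ and $\eta_j\le(\Lambda+1)/(1+d_j)$. Tile the plane with unit squares. The quantity $1+d_j$ is at least a constant times the number of atoms in the square containing $\mathbf r_j$, so the $\eta_j$ in any one square have a bounded sum. Since $(1+r)^{-3}$ is summable over squares, $d_i'\le C$ for every $N$ and every configuration.

Finally $h_i\ge Q_i$, so $H_N\ge(1-C\lambda)\sum_iQ_i\ge0$ for small $\lambda$. Widely separated atoms give $E(N)\le0$. ∎

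Perpendicular dipoles are thus unbound throughout the window $a-a_{dd}=O(r_*^2/l_0)$ in which in-plane dipoles liquefy. This does not conflict with the observed 3D droplets. Those occur at $a_{dd}-a$ of order $r_*$, with a core size comparable to $r_*$, which is outside the regime $\sigma\gg r_*$ studied here.

## V. Conclusions

We have derived the cutoff-free LHY energy of a harmonically confined dipolar layer from the many-body Hamiltonian. For in-plane dipoles the fluctuations stabilize a liquid whose density is fixed by (8) and (11). For rotating dipoles the finite droplets minimize (9). Perpendicular dipoles have no saturating ground state in the same limit. Hard-core interactions, the lifetime of the roton branch and nonzero temperature are not covered by our proofs.

## Appendix A: Removal of the cutoff

We prove Theorem 1(b). Constants in this appendix are independent of $\sigma$.

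The $H^1$ bound on $f$ makes $\bar v*f^2$ uniformly bounded, so $Kf=0$ bounds $f$ in $H^2$. By compactness and uniqueness of the minimizer, $\bar v*f^2$ converges uniformly as $\sigma\to0$, and $f$ converges in $H^2$.

Put $t=k^2+|\omega|$. From $K\ge0$ and $K\ge-\frac12\partial_z^2-C$ we get

$$G\le C(K+t)^{-1}\le C\max(1,t^{-1})\,(-\partial_z^2+1+t)^{-1}.$$

We use $|\hat v|\le C$ and the Schatten-norm inequality $\|f(z)F(-i\partial_z)\|_{2j}\le C\|f\|_{2j}\|F\|_{2j}$ for $j\ge1$ [15]. They give

$$\operatorname{Tr}|A|\le C/t\quad(t\le1),\qquad \operatorname{Tr}|A|^j\le Ct^{1/2-j}\quad(t\ge1).\tag{A1}$$

For $k\le1$, use $|\ln(1+s)-s|\le C\min(|s|,s^2)$. For $k>1$, use $|\ln(1+s)-s+s^2/2|\le C|s|^3$. Both contributions to (4) converge by (A1) and dominated convergence.

What remains is the quadratic term for $k>1$. Its frequency integral is

$$-\frac14\int\frac{d\omega}{2\pi}\operatorname{Tr}A^2=-\frac12\langle X_k,\mathcal L^{-1}X_k\rangle,\qquad \mathcal L=K\otimes1+1\otimes K+k^2,$$

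where $X_k(z,z')=f(z)v_k(z-z')f(z')$ is regarded as a two-body function.

Let $\eta$ have Fourier transform $\hat v/(k^2+p^2)$, and put $\psi=f(z)f(z')\eta(z-z')$. Because $Kf=0$,

$$\mathcal L\psi=X_k-J,\qquad J=[f'(z)f(z')-f(z)f'(z')]\,\eta'(z-z').$$

Define $\Theta(y)=\int f(z)^2f(z-y)^2dz$. Then

$$\langle X_k,\mathcal L^{-1}X_k\rangle=\Theta(0)\int\frac{dp}{2\pi}\frac{\hat v^2}{q^2}+\int[\Theta-\Theta(0)]v_k\eta\,dy+\langle J,\psi\rangle+\langle J,\mathcal L^{-1}J\rangle .$$

The first term is cancelled by the part $k>1$ of $b_\sigma$ in (5). The part $k\le1$ of $b_\sigma$ converges.

For the other terms, $|\partial_p\hat v|\le C/|q|$ and Plancherel's theorem give

$$\|yv_k\|^2\le Ck^{-1},\qquad\|y\eta\|^2\le Ck^{-5},\qquad\|\eta\|^2+\|y\eta'\|^2\le Ck^{-3}.$$

These four functions also converge in $L^2$ as $\sigma\to0$. We have $|\Theta(y)-\Theta(0)|\le Cy^2$. We also have $\|J\|\le C\|y\eta'\|$, because the bracket in $J$ vanishes at $z=z'$. The last three terms therefore converge and are bounded by $Ck^{-3}$, which is integrable. This proves (b).

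For $m_3=\kappa=0$ we have $\operatorname{Tr}X_k\le\rho k/2$, so $\operatorname{Tr}A_1\le Ck/t$. Hence $\operatorname{Tr}A_1^2$ and $\operatorname{Tr}A_1^3$ are integrable over $k\le1$, and (7) follows. The monotone functions $\mathcal R_\sigma/\rho^2$ converge to a continuous limit, so $e_\sigma/\rho^2\to e/\rho^2$ locally uniformly. Only densities below $\rho_{m,\sigma}$ matter (Appendix D), and these are uniformly bounded. This proves Theorem 2(d).

## Appendix B: Lower bounds

From here on $\sigma$ is fixed and we omit it as a subscript of $e$, $\mathcal E$, $I$, $\mu_0$, $\rho_0$ and $\rho_m$. Localization into Neumann boxes follows the strategy of Refs. [11,16], and the excitation representation is that of Ref. [17].

### 1. Finite-range part of the interaction

Write $V(\nu)=\iint v\,d\nu\,d\nu$ and $\hat n=\sum_i\delta_{x_i}$, so that

$$\sum_{i<j}v(x_i-x_j)=\tfrac12V(\hat n)-\tfrac12Nv(0).\tag{B1}$$

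Choose a smooth radial function $\chi$ supported in the unit ball, with $\chi(0)=1$ and $\hat\chi\ge0$. Put $\tau(x)=\chi(x/R)/(2\pi^2|x|^2)$. Then $\hat\tau$ is the convolution of $1/|q|$ with a radial probability density. By Newton's theorem, $\theta(q)=|q|\hat\tau(q)$ lies in $(0,1]$. It tends to $0$ as $q\to0$ and increases to $1$ as $R\to\infty$.

Define the smooth, compactly supported functions

$$t_0=\sqrt\kappa\,w,\qquad t_\alpha=\sqrt{m_\alpha}\,\partial_\alpha(\tau*w),\quad\alpha=1,2,3 .$$

The symbol $\hat v_R=\sum_\alpha|\hat t_\alpha|^2$ increases to $\hat v$. Therefore

$$V(\nu)\ge\sum_\alpha\|t_\alpha*\nu\|_2^2 .\tag{B2}$$

For rotating dipoles we also keep the remainder. Given $\varepsilon>0$, choose a radial Schwartz probability density $\zeta$ with $\hat\zeta$ supported where $\theta^2\le\varepsilon$. Then

$$\hat v-\hat v_R\ge(1-\varepsilon)\frac{k^2}{2q^2}\hat w^2\hat\zeta^2 .$$

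Apply the Cauchy-Schwarz inequality in $p$, using $\int(2k/q^2)\,dp/2\pi=1$. This gives

$$V(\nu)\ge\sum_\alpha\|t_\alpha*\nu\|_2^2+\frac{1-\varepsilon}4D(\rho^\sharp),\qquad\rho^\sharp(\mathbf r')=\int\Gamma(\mathbf r'-\mathbf r,z)\,d\nu(x).\tag{B3}$$

Here $\hat\Gamma=(2k/q^2)\hat w\hat\zeta$. The factor $2k/q^2$ is the Fourier transform of the Poisson kernel $|z|/(2\pi|x|^3)$. So $\Gamma$ is bounded, and $\Gamma(\cdot,z)$ is a probability density for every $z$.

### 2. A single column

Tile the plane with squares of side $\ell$, and consider the vertical column over one of them. Let $Y$ be the set of its points at distance at least $R+\sigma$ from the walls. It occupies a fraction $\vartheta$ of the cross section, and $\vartheta\to1$ as $\ell\to\infty$. For $y\in Y$, the function $F_{\alpha y}(x)=t_\alpha(y-x)$ is supported in the column.

The operator $K^\ell=K-\frac12\Delta_{\mathbf r}$ with Neumann walls has compact resolvent. Its ground state $u=f/(\sqrt\rho\,\ell)$ is simple and has energy zero. For $N$ atoms in the column put

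$$T=\sum_iK_i^\ell,\quad Q=1-|u\rangle\langle u|,\quad N_+=\sum_iQ_i,\quad S(F)=\sum_iF(x_i),\quad\bar F=\langle u,Fu\rangle .$$

The spectral gap gives $N_+\le C_\ell T$. In the Fock space over $u^\perp$,

$$S(F)-N\bar F=\big[\sqrt{N-N_+}\;\hat a(QFu)+\text{h.c.}\big]+\sum_i\big(Q(F-\bar F)Q\big)_i .\tag{B4}$$

Consequently,

$$(S(F)-N\bar F)^2\le C\|F\|_\infty^2\,N(N_++1).\tag{B5}$$

**Lemma 1.** *Fix $\kappa\ge0$. Let $\lambda\to0$ and $\lambda N\to\rho\ell^2>0$, and let $\xi_\lambda$ be bounded. The lowest energy of*

$$T+\frac12\sum_\alpha\int_Y\Big[\sqrt\lambda\,\big(S(F_{\alpha y})-N\bar F_{\alpha y}\big)+\xi_\lambda\bar F_{\alpha y}\Big]^2dy$$

*has lower limit at least a number $B_\ell(\rho)$ that satisfies*

$$\liminf_{R\to\infty}\ \liminf_{\ell\to\infty}\frac{B_\ell(\rho)}{\rho\ell^2}\ge\frac{e_B(\rho)}\rho+\frac{v(0)}2 .\tag{B6}$$

*If $m_3=\kappa=0$, then (B6) holds uniformly for bounded $\rho$.*

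*Proof.* Take normalized states $\Psi_\lambda$ of bounded energy. The operator $T$ has compact resolvent on the Fock space over $u^\perp$. Along a subsequence, therefore, $\Psi_\lambda\to\Psi$ in norm and $\xi_\lambda\to\xi$.

By (B4), on vectors with finitely many excitations, $\sqrt\lambda(S(F)-N\bar F)$ converges strongly to $\Phi(F)=\hat a(QFf)+\hat a^\dagger(QFf)$. These vectors form a core for $\Phi(F)$. Weak lower semicontinuity and Fatou's lemma bound the limiting energy below by the expectation in $\Psi$ of

$$T+\frac12\sum_\alpha\int_Y[\Phi(F_{\alpha y})+\xi\bar F_{\alpha y}]^2dy .$$

A displacement removes the linear term, so the lowest energy of this operator is $B_\ell+c\xi^2$. The operator is nonnegative for every $\xi$, hence $c\ge0$. The oscillator zero-point energy is

$$B_\ell=\frac12\int\frac{d\omega}{2\pi}\operatorname{Tr}\ln\big(1+G_\ell^{1/2}XG_\ell^{1/2}\big),\qquad\langle\psi,X\psi\rangle=\sum_\alpha\int_Y|t_\alpha*(f\psi)|^2 .$$

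Here $G_\ell=2K^\ell/((K^\ell)^2+\omega^2)$, which annihilates $u$.

Define $X'$ like $X$, but extend $\psi$ by even reflection across the walls and integrate over the whole column. Then $X'\ge X$ and $\operatorname{Tr}(X'-X)\le C_R\rho\ell$. Replacing $X$ by $X'$ raises $B_\ell$ by at most half this trace.

In the cosine basis, $K^\ell$ and $X'$ reduce to $K_k$ and $f\hat v_Rf$, with $\mathbf k\in(\pi/\ell)\mathbb N_0^2$. The energy becomes a Riemann sum of nonnegative terms. Letting $\ell\to\infty$ and then $R\to\infty$ gives (B6).

If $m_3=\kappa=0$, then $B_\ell/\rho$ is nonincreasing in $\rho$, and $e_B/\rho$ is continuous down to $\rho=0$. Applying (B6) on a finite grid of densities gives the uniformity. ∎

### 3. Lower bound in Theorem 1(a)

Completing the square in (B1) gives

$$H_N=L^2\Big(\frac{e_H}\lambda-\frac{\rho v(0)}2\Big)+\sum_i\big(K-\tfrac12\Delta_{\mathbf r}\big)_i+\frac\lambda2V\Big(\hat n-\frac{f^2}\lambda\Big)+o(L^2).$$

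Use (B2), which also holds on the torus, and insert Neumann walls. Any leftover strip contributes a nonnegative amount. Each full column contributes at least

$$T+\frac\lambda2\sum_\alpha\int_Y[S(F_{\alpha y})-N_0\bar F_{\alpha y}]^2dy,\qquad N_0=\rho\ell^2/\lambda .$$

Suppose this energy stays bounded as $\lambda\to0$, for some column occupations $N$. Since $\kappa+m_3>0$, some $\bar F_{\alpha y}$ is nonzero on an open set of $y$. Then (B5) gives $\sqrt\lambda\,|N-N_0|\le C(1+\sqrt{\lambda N})$.

It follows that $\lambda N\to\rho\ell^2$ and that $\xi_\lambda=\sqrt\lambda(N-N_0)$ is bounded. By Lemma 1, every column has energy at least $B_\ell-o(1)$, whatever its occupation. Summing over columns and using (B6) proves the lower bound.

### 4. Lower bound in Theorem 2

Now $m_3=0$, $\kappa=\lambda b$ and $K=h_z$. The functions $t_1,t_2$ are in-plane derivatives, so $\bar F_{1y}=\bar F_{2y}=0$. Define $e^*(\rho)=e(\min(\rho,\rho_m))$. This function is Lipschitz and nonincreasing, and

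$$\max(\mu_0\rho,-C\rho^2)\le e^*(\rho)\le\min(0,e(\rho)).$$

**Lemma 2.** *Given $\varepsilon>0$, take $R$ large, then $\ell$ large, then $\lambda$ small. For every column occupation $N$, with $s=\lambda N$,*

$$T+\frac\lambda2\sum_\alpha\int_YS(F_{\alpha y})^2dy-\frac{s\,v(0)}2\ \ge\ \ell^2e^*(s/\ell^2)-\varepsilon s .\tag{B7}$$

*Proof.* Suppose states violate (B7) along a sequence $\lambda\to0$. Then $\langle N_+\rangle\le C_\ell s$. Pass to a subsequence with $s/\ell^2\to\rho\in[0,\infty]$.

*Case $\rho>0$.* Here $N\to\infty$ and $\langle N_+\rangle/N\to0$. By (B5), Jensen's inequality and Fatou's lemma, the term $\alpha=0$ is at least $(1-o(1))\vartheta bc_\sigma s^2/(2\ell^2)$. This forces $\rho\le v(0)/(\vartheta bc_\sigma)$, which is bounded independently of $R$ and $\ell$ once $\vartheta\ge\frac12$.

Apply Lemma 1 with $\kappa=0$ to the remaining terms. The left side of (B7) has lower limit at least

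$$B_\ell(\rho)+\tfrac12\ell^2\big[\vartheta bc_\sigma\rho^2-\rho v(0)\big]\ge\ell^2\big[e(\rho)-\tfrac12\varepsilon\rho\big],$$

where $v(0)$ is taken at $\kappa=0$. This is a contradiction.

*Case $\rho=0$.* For real $F$ with $\bar F=0$, write $F=O+O^\dagger$ with $O=(1-\frac12Q)FQ$, and put $Z=\sum_iO_i$. Since $O=OQ$ and $O^\dagger u=Fu$, for every $\delta\in(0,1)$ we have

$$\|Z\Psi\|^2\le CN\langle N_+\rangle,\qquad[O,O^\dagger]\ge(1-\delta)\|Fu\|^2-C_\delta Q .$$

Moreover, $\|Z^\dagger\Psi\|^2\ge\langle[Z,Z^\dagger]\rangle$ and

$$\|(Z+Z^\dagger)\Psi\|^2\ge(1-\delta)\|Z^\dagger\Psi\|^2-\delta^{-1}\|Z\Psi\|^2 .$$

Together these give

$$\lambda S(F)^2\ge(1-\delta)^2s\|Fu\|^2-C_\delta\,sN_+ .$$

Integrate over a bounded subset of $Y$. As $s\to0$, the last term is absorbed by $T$. Now exhaust $Y$ and let $\delta\to0$. The first two terms of (B7), divided by $s$, then have lower limit at least $\vartheta v_R(0)/2\ge(v(0)-\varepsilon)/2$. Since $e^*\le0$, this is again a contradiction. ∎

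Take any $N$-body state with $\langle H_N\rangle\le\lambda N$. By (B1), $\langle\sum_ih_i\rangle\le C\lambda N$. Let $N_j$ be the occupation of column $j$, and put $s_j=\lambda N_j$. Let $\rho^\square$ be the step function equal to $s_j/\ell^2$ on square $j$.

Use (B3) with $\nu=\lambda\hat n$, and apply Lemma 2 for each assignment of atoms to columns. This yields

$$\langle H_N\rangle\ge\Big\langle\int e^*(\rho^\square)+\frac{1-\varepsilon}{8\lambda}D(\rho^\sharp)\Big\rangle-\varepsilon\lambda N .\tag{B8}$$

For general $m_1,m_2$ the same bound holds without $D$, by (B2). Since $e^*\ge\mu_0\rho$, this proves the lower bound in (c).

For (a) we must replace $\rho^\square$ by $\rho^\sharp$. Columns with $s_j<\varepsilon\ell^2$ contribute at least $-C\varepsilon\lambda N$ in total, because $e^*\ge-C\rho^2$. Call the other columns dense.

Let $\rho_j^\square$ and $\rho_j^\sharp$ be the parts generated by the atoms of column $j$. Both have mass $s_j$, so

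$$\|\rho_j^\sharp-\rho_j^\square\|_1\le2\int_{\text{square }j}|\rho_j^\sharp-\rho_j^\square| .$$

Let $\bar\Gamma_j(\mathbf r')$ be the average of $\Gamma(\mathbf r'-\mathbf r,z)$ in the state $u$ of column $j$. The kernel $\Gamma$ was fixed before $\ell$, so $\|s_j\bar\Gamma_j-\rho_j^\square\|_1\le\varepsilon s_j$ for large $\ell$. For a fixed assignment of atoms and a dense column, (B5) gives at each point

$$\big\langle|\rho_j^\sharp-s_j\bar\Gamma_j|\big\rangle\le C\sqrt{\lambda s_j(1+\langle N_{+,j}\rangle)}\le C_{\varepsilon,\ell}\sqrt\lambda\,(s_j+\langle T_j\rangle).$$

Sum over the dense columns and average over assignments. The expected $L^1$ distance between the dense parts of $\rho^\square$ and $\rho^\sharp$ is at most $(2\varepsilon+o(1))\lambda N$.

Since $e^*$ is Lipschitz, we may exchange these dense parts. Since it is nonincreasing, restoring the rest of $\rho^\sharp$ only lowers the integral. Thus, with $C$ independent of $\varepsilon$ and for small $\lambda$,

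$$\langle H_N\rangle\ge(1-\varepsilon)\Big\langle\int e^*(\rho^\sharp)+\frac{D(\rho^\sharp)}{8\lambda}\Big\rangle-C\varepsilon\lambda N .\tag{B9}$$

The representation

$$D(\rho)=\frac1{4\pi}\iint\frac{|\rho(\mathbf r)-\rho(\mathbf r')|^2}{|\mathbf r-\mathbf r'|^3}\,d^2r\,d^2r'\tag{B10}$$

shows that truncation at $\rho_m$ does not increase $D$. After the rescaling $\mathbf y=\lambda\mathbf r$, the quantity averaged in (B9) is therefore at least $\lambda^{-2}I(\lambda^3N)$ in every configuration. Since $I$ is continuous (Appendix D), the lower bound in (a) follows.

## Appendix C: Upper bounds

We use quasi-free trial states, as in Ref. [18]. Let $\psi$ be a real condensate, and let $\gamma_1,\gamma_2$ be the real normal and anomalous density matrices. Put $\tilde n(x)=\gamma_1(x,x)$. Wick's theorem gives

$$\begin{aligned}\langle H\rangle={}&\langle\psi,h\psi\rangle+\frac\lambda2V(\psi^2+\tilde n)+\operatorname{Tr}h\gamma_1\\&+\lambda\iint v\,\psi\psi\,(\gamma_1+\gamma_2)+\frac\lambda2\iint v\,(\gamma_1^2+\gamma_2^2).\end{aligned}\tag{C1}$$

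For a uniform layer, take the Bogoliubov ground state for $k\ge\delta$ and the vacuum for $k<\delta$. Its quadratic energy per area is

$$\int\frac{d^2k}{(2\pi)^2}\operatorname{Tr}\big[K_k\gamma_{1k}+X_k(\gamma_{1k}+\gamma_{2k})\big]=e_B+O(\delta^2).\tag{C2}$$

Positivity of $X_k$ gives $\operatorname{Tr}X_k(\gamma_{1k}+\gamma_{2k})\ge-\frac12\operatorname{Tr}X_k$. Comparison with the vacuum then gives $\operatorname{Tr}\gamma_{1k}\le\delta^{-2}\operatorname{Tr}X_k$. Hence $\gamma_1$ and $\gamma_2$ are bounded operators, and $\operatorname{Tr}\gamma_1$ and $\operatorname{Tr}\gamma_2^2$ are finite per area.

**Theorem 1(a).** Use this state on the torus with $\psi=cf/\sqrt\lambda$. Choose $c=1-O(\lambda)$ so that the mean atom number is $N-L^{3/2}$. Stationarity of $f$, together with (C1) and (C2), gives

$$\langle H\rangle=L^2\big[e_H/\lambda+e_B+O(\delta^2)+O_\delta(\lambda)\big]+o(L^2).$$

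The number variance is $O(L^2)$ at fixed $\lambda$. With probability tending to one, the atom number therefore lies in $[N-2L^{3/2},N]$. The other sectors can be discarded, because by (B1) their energy per atom is at least $-C\lambda$.

Adding one atom in the uniform state $\varphi_0/L$ costs at most $\lambda N\|\bar v\|_\infty/L^2=O(1)$. No symmetrization is needed, since the unrestricted ground state is bosonic. The missing atoms thus cost $O(L^{3/2})$. Let $L\to\infty$, $\lambda\to0$ and $\delta\to0$, in this order.

**Theorem 2(a).** By truncation and mollification, it suffices to consider smooth, compactly supported $\rho\ge0$ with $\int\rho<\mathcal N$. For such functions $\sqrt\rho$ is Lipschitz. Take

$$\psi=\lambda^{-1/2}\sqrt{\rho(\lambda\mathbf r)}\,\varphi_0(z).$$

Its kinetic energy is $O(\lambda^{-1})$. The projected interaction $V_0(\mathbf k)=\int\hat v\,e^{-p^2/2}dp/2\pi$ satisfies

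$$\frac{V_0(\lambda\mathbf k)}\lambda\to bc_\sigma+\frac{m_1k_1^2+m_2k_2^2}{2k},\tag{C3}$$

and the left side is bounded by $C(1+k)$. For rotating dipoles it follows that

$$\lambda^2\cdot\frac\lambda2V(\psi^2)\to\frac12bc_\sigma\int\rho^2+\frac18D(\rho).$$

Cover the support of $\rho$ with small disjoint squares. In square $j$, take a smooth cutoff $0\le\chi_j\le1$ and the uniform state (C2) at the largest value $\rho_j$ of $\rho$ there. Multiply $\gamma_1$ and $\gamma_2$ on both sides by $\chi_j(\lambda\mathbf r)$, and sum over $j$. This again defines a quasi-free state.

The cutoffs cost $O(1)$ in kinetic energy. The last term of (C1) and $\lambda V(\tilde n)$ are $O(\lambda^{-1})$. By the Cauchy-Schwarz inequality, the cross term between $\psi^2$ and $\tilde n$ is $O(\lambda^{-3/2})$.

Multiply the third and fourth terms of (C1) by $\lambda^2$. By dominated convergence they tend to the two terms of (C2), weighted by $\int\chi_j^2$ and $\int\chi_j^2\rho/\rho_j$ respectively and summed over $j$. Now let the cutoffs fill their squares, let $\delta\to0$, and shrink the squares. The sum tends to $\int e_B(\rho)$. Thus $\lambda^2\langle H\rangle$ comes arbitrarily close to $\mathcal E[\rho]$.

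The atom number has mean $\lambda^{-3}(\int\rho+o(1))$ and variance $O(\lambda^{-3})$. Sectors with more than $N$ atoms therefore contribute at least $-o(\lambda^{-2})$, by (B1). Separating clusters shows that $E(N)$ is subadditive, nonpositive and nonincreasing. Hence $\limsup\lambda^2E(N)\le I(\mathcal N)$.

**Theorem 2(c).** Use the same construction with a wide plateau of height $\rho_0$. Under dilation by $t$, the nonlocal term in (C3) contributes $O(t)$, while the mass and the local energy grow as $t^2$. The energy per atom of such a droplet is at most $\lambda(\mu_0+\varepsilon)$. Subadditivity extends this bound to $\lambda^3N\to\infty$.

## Appendix D: The droplet profile

By (B10) we may restrict (9) to $0\le\rho\le\rho_m$.

First, $I(\mathcal N)<0$. Choose $\rho_1$ so wide that $\frac18D(\rho_1)<\frac12|e''(0)|\int\rho_1^2$, and multiply it by a small constant.

Next, use the scaling identity

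$$\mathcal E[\rho(\cdot/t)]=\frac t8D(\rho)+t^2\int e(\rho).\tag{D1}$$

Together with $\mu_0\rho\le e\le0$, it shows that $I$ is continuous. Applied to plateaus of height $\rho_0$, it gives $I(\mathcal N)/\mathcal N\to\mu_0$.

Along a minimizing sequence $\int\rho^2$ stays away from zero, because $I<0$ and $e\ge-C\rho^2$. So does $D$, because $\int\rho^2\le D/\Lambda+\Lambda^2\mathcal N^2/4\pi$ for every $\Lambda>0$. Taking $t>1$ in (D1) then shows that $I(\mathcal N)/\mathcal N$ is strictly decreasing. Hence

$$I(\mathcal N)<I(\mathcal M)+I(\mathcal N-\mathcal M),\qquad0<\mathcal M<\mathcal N .\tag{D2}$$

We now use concentration-compactness [19]. A minimizing sequence $\rho_n$ is bounded in $H^{1/2}\cap L^1\cap L^\infty$ and does not vanish in $L^2$. After translations, a subsequence converges weakly and almost everywhere to some $\rho$ of mass $\mathcal M>0$. Weak convergence, (B10) and dominated convergence give

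$$\mathcal E[\rho_n]\ge\mathcal E[\rho]+\mathcal E[|\rho_n-\rho|]+o(1),\qquad\|\rho_n-\rho\|_1\le\mathcal N-\mathcal M+o(1).$$

By (D2), $\mathcal M=\mathcal N$. So $\rho$ is a minimizer and $\rho_n\to\rho$ in $L^1$. Symmetric decreasing rearrangement preserves the local energy, and it strictly lowers $D$ unless $\rho$ is already radially nonincreasing about some point [20]. This proves the first part of Theorem 2(b).

Finally, consider states with $\lambda^2\langle H_N\rangle\to I(\mathcal N)$. After rescaling, the quantity averaged in (B9) is at least $I(\lambda^3N)$ in every configuration, and its mean is at most $I(\mathcal N)+C\varepsilon$. By Markov's inequality it lies within $C\sqrt\varepsilon$ of $I(\mathcal N)$ with probability at least $1-\sqrt\varepsilon$.

On this event, the compactness just proved places the rescaled $\min(\rho^\sharp,\rho_m)$ close in $L^1$ to a minimizer. That minimizer has the full mass $\mathcal N$, so the rescaled $\rho^\sharp$ is close to it as well.

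The kernel $\Gamma$ spreads atom $i$ over a distance of order $1+|z_i|$, and $\langle\sum_iz_i^2\rangle\le CN$. This distance is negligible on the scale $1/\lambda$. The rescaled $\rho^\sharp$ and $\lambda^3\sum_i\delta_{\lambda\mathbf r_i}$ are therefore asymptotically equal in probability, in the bounded-Lipschitz distance. Letting $\varepsilon\to0$ completes the proof of Theorem 2.
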